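\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{How Many Vertices Are Needed to Scramble an Independent Set Sequence?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $i_k$ count the independent sets of size $k$ in a graph with independence number $m$. Alavi, Malde, Schwenk and Erd\H{o}s showed that $i_1,\ldots,i_m$ can be in any order, and Ball, Galvin, Hyry and Weingartner showed that this takes $m^m$ vertices. We prove that $O_\eps(m)$ vertices suffice to put all the terms with $\eps m\le k\le(1-\eps)m$ in any order, and that the best constant is $(1/\eps)^{(1+o(1))/\eps}$. We also prove that linearly many consecutive terms can be put in any order by bipartite graphs. Consequently, the maximum number of peaks in the independent set sequence of a graph on at most $n$ vertices, bipartite or not, is $\Theta(n)$.
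\end{abstract}

\maketitle

\section{Introduction}

An old question in graph theory asks what shapes the independent set sequence of a graph can take. For a finite simple graph $G$, let $i_k=i_k(G)$ be the number of independent sets of size $k$, let $\alpha(G)$ be the largest size of such a set, and let
$$
I(G)=I(G;x)=\sum_{k=0}^{\alpha(G)} i_k(G)\,x^k
$$
be the independence polynomial. We say that $G$ \emph{realizes} an ordering $k_1,\ldots,k_K$ of a set of indices if $i_{k_1}(G)<\cdots<i_{k_K}(G)$. A \emph{peak} is an index $k$ with $i_{k-1}<i_k>i_{k+1}$.

In 1987, Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE} proved that every ordering of $\{1,\ldots,m\}$ is realized by a graph with $\alpha(G)=m$. Their graphs are enormous, and they asked how many vertices are really needed. Ball, Galvin, Hyry and Weingartner \cite{BGHW} showed that the answer is exactly $m^m$ if ties may be broken freely, and lies between $m^m$ and $m^{m+2}$ otherwise. Their lower bound, however, involves only the three terms $i_1$, $i_{m-1}$ and $i_m$. It leaves open how disordered the sequence of a graph of moderate size can be.

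To make this precise, fix $\eps\in(0,\frac12)$. Let $\mathsf n_\eps(m)$ be the least $n$ such that every ordering of the integers in $[\eps m,(1-\eps)m]$ is realized by a graph with independence number $m$ and at most $n$ vertices. Restricting the construction of \cite{AMSE} to these indices gives $\mathsf n_\eps(m)\le m^{O(1/\eps)}$, and we know of no better bound in the literature. Our first result is that the true growth is linear.

\begin{proposition}\label{prop:1}
For every $\eps\in(0,\frac12)$ there is a constant $C(\eps)$ such that
$$
\Bigl(\frac{1-\eps}{\eps}\Bigr)^{(1-\eps)/\eps}\le \liminf_{m\to\infty}\frac{\mathsf n_\eps(m)}{m}\le \limsup_{m\to\infty}\frac{\mathsf n_\eps(m)}{m}\le C(\eps),
$$
and $C(\eps)=(1/\eps)^{(1+o(1))/\eps}$ as $\eps\to0$.
\end{proposition}

For bipartite graphs, economy of vertices is forced, since such a graph has at most $2\alpha(G)$ of them. Levit and Mandrescu \cite{LM} proved that a bipartite graph with $\alpha(G)=m$ satisfies
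\begin{equation}\label{eq:LM}
i_{\lceil(2m-1)/3\rceil}\ge\cdots\ge i_{m-1}\ge i_m,
\end{equation}
and conjectured that its whole sequence is unimodal. Bhattacharyya and Kahn \cite{BK} disproved this. They also observed that the number of local maxima is unbounded, without giving a rate of growth. Ball et al.\ \cite[Problem~4.5]{BGHW} then asked which permutations arise by sorting the sequence of a bipartite graph. We show that on a range of linear length there is no restriction at all.

\begin{proposition}\label{prop:2}
Let $\theta\in(\frac5{12},\frac23)$ and $\eps>0$. There is $c>0$ such that, for all large $m$, the interval $[(\theta-\eps)m,(\theta+\eps)m]$ contains a set $J$ of at least $cm$ consecutive integers, every ordering of which is realized by a bipartite graph with independence number $m$.
\end{proposition}

By \eqref{eq:LM}, the endpoint $\frac23$ is best possible. The proposition is not a full characterization of the bipartite permutations, but it determines the following orders of growth.

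\begin{proposition}\label{prop:3}
\leavevmode
\begin{enumerate}
\item[(a)] The maximum number of peaks among graphs with at most $n$ vertices is $\Theta(n)$. The same holds for bipartite graphs.
\item[(b)] There are $m^{\Theta(m)}$ permutations $\pi$ of $\{1,\ldots,m\}$ such that $i_{\pi(1)}(G)\le\cdots\le i_{\pi(m)}(G)$ for some bipartite $G$ with $\alpha(G)=m$.
\item[(c)] Bipartite graphs with at most $n$ vertices have $2^{\Theta(n^2)}$ distinct independence polynomials.
\end{enumerate}
\end{proposition}

\begin{remark}
Cutler and Pebody \cite{CP} proved that well-covered graphs realize every ordering of the upper half of the indices. In that class the number of vertices is not bounded in terms of $m$. Forests, on the other hand, have unimodal sequences according to the recent preprints \cite{FLNYZ} (for large forests) and \cite{LVZ}. Recent non-unimodal examples among very well-covered graphs and coronas are described by Pham and Vu \cite{PV}. Kov\'acs and Nagy \cite{KN} construct graphs with prescribed binary digits in the single number $I(G;1)$, and obtain exponentially many independence polynomials as a byproduct.
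\end{remark}

\subsection*{\emph{Outline of the proofs}}
We begin with a graph $S_N$ on $O(N)$ vertices whose independence polynomial is
$$
P^N+F\cdot\sum_{h=0}^{N-1}P^hQ^{N-1-h}
$$
for fixed polynomials $P,Q,F$ with $P(1)=Q(1)$. Bhattacharyya and Kahn \cite{BK} used nested joins to add a few bell-shaped sequences of about equal mass, and $S_N$ is built with the same kind of joins. Here there are $N$ bell curves, with equal masses and equally spaced centres. Such a mixture is flat in the middle up to an exponentially small error. Kashyap and Krishnapur \cite{KK} used this flatness to obtain order $A^2$ modes from unit-variance Gaussians centred in $[-A,A]$. Lemma~\ref{lem:chain} is an exact discrete form of it.

On this plateau an exponentially small perturbation decides the order of the terms. The perturbation must be specified to about $m$ binary digits in each of about $m$ places. We store these $m^2$ digits in the neighbourhoods of $O(m)$ extra vertices, called switches (Lemmas~\ref{lem:gadget} and~\ref{lem:switch}). The perturbation arrives convolved with a bell curve, and Lemmas~\ref{lem:narrow} and~\ref{lem:wide} undo the convolution.

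In Section~\ref{sec:general} the switches form a clique, so their contributions simply add. In Section~\ref{sec:bip} the graph must be bipartite, and we instead make it exponentially costly to use two switches at once.

\section{Proof of Proposition~\ref{prop:1}}\label{sec:general}

For a Laurent polynomial $f$ in $x$, write $[x^k]f$ for its coefficients and $\|f\|$ for the sum of their absolute values. Then $\|fg\|\le\|f\|\,\|g\|$, and $\|f\|=f(1)$ if the coefficients are nonnegative. Note that $[x^k]\,(x-1)I(G)=i_{k-1}-i_k$.

Both of our constructions give, for all large $m$, a set $J\subseteq\{1,\ldots,m\}$ of consecutive integers and a number $\kappa>0$ with the following property. For every $v\in[-1,1]^J$ there is a graph $G$ of the required kind with
\begin{equation}\label{eq:goal}
\bigl|[x^k]\,(x-1)I(G)-\kappa v_k\bigr|\le e^{-c'm}\kappa\qquad(k\in J),
\end{equation}
where $c'>0$ does not depend on $m$ or $v$.

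This is enough to realize every ordering of $J$. Indeed, let $\pi(k)$ be the desired rank of $i_k$. Put $v_k=(\pi(k-1)-\pi(k))/m$ for $k>\min J$, and $v_{\min J}=0$. Summing \eqref{eq:goal} shows that, for $k,l\in J$, the number $(i_k-i_l)/\kappa$ is within $me^{-c'm}<1/m$ of $(\pi(k)-\pi(l))/m$.

We first build the plateau. A \emph{cell} is a graph $S$ with two vertex subsets $X_S,Y_S$, not necessarily disjoint, such that $P=I(S-X_S)$ and $Q=I(S-Y_S)$ satisfy $\deg Q<\deg P$ and
\begin{equation}\label{eq:cell}
(x-1)\bigl(I(S)-P\bigr)=2(P-Q).
\end{equation}
In particular, $P(1)=Q(1)$. Form $S_N$ from $N$ disjoint copies of $S$ by joining every vertex of $X_S$ in copy $i$ to every vertex of $Y_S$ in copy $j$ whenever $i<j$. For $0\le h\le N$, let $X^h$ be the union of the sets $X_S$ in copies $1,\ldots,h$, and let $Y^h$ be the union of the sets $Y_S$ in copies $h+1,\ldots,N$. Put $\beta_h=P^hQ^{N-h}$.

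\begin{lemma}\label{lem:chain}
We have $\alpha(S_N)=N\deg P$, and
\begin{align*}
(x-1)I(S_N)&=(1+x)P^N-2Q^N,\\
(x-1)I(S_N-Y^h)&=(1+x)\beta_h-2Q^N,\\
(x-1)I(S_N-X^h)&=(1+x)P^N-2\beta_h.
\end{align*}
\end{lemma}

\begin{proof}
An independent set that meets $X_S$ in the first copy avoids $Y_S$ in all later copies, and then no edge between those copies is relevant. Hence
\begin{equation}\label{eq:rec}
I(S_N)=P\,I(S_{N-1})+\bigl(I(S)-P\bigr)Q^{N-1},\qquad I(S_0)=1.
\end{equation}
The first identity follows by induction from \eqref{eq:cell}, and comparing degrees gives $\alpha(S_N)$. The other two follow from $I(S_N-Y^h)=I(S_h)Q^{N-h}$ and $I(S_N-X^h)=P^hI(S_{N-h})$.
\end{proof}

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item[(a)] For integers $r,t\ge2$, there is a cell on at most $3(1+t)^r$ vertices with $P=(1+tx)^r$ and $Q=1+((1+t)^r-1)x$.
\item[(b)] There is a bipartite cell, with $X_S$ and $Y_S$ on opposite sides, such that $P=(1+x)^3$, $Q=(1+x)(1+3x)$ and $I(S;1)=12$.
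\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $T_j=(1+t)^{r-j}-1$ and $f_j=(1+tx)^j(1+T_jx)$, so that $f_0=Q$ and $f_{r-1}=P$. Since $T_j=t+T_{j+1}+tT_{j+1}$, we have $f_{j+1}-f_j=tT_{j+1}\,x(x-1)(1+tx)^j$. Therefore
$$
2(P-Q)=(x-1)\,x\sum_{j=0}^{r-2}2tT_{j+1}(1+tx)^j .
$$
Let $S$ consist of $r$ disjoint $t$-cliques and one further clique $X_S$. For each $0\le j\le r-2$, the clique $X_S$ has $2tT_{j+1}$ vertices that are joined completely to $r-j$ of the $t$-cliques and not at all to the others. The displayed identity is then \eqref{eq:cell}. We have $|X_S|\ge2tT_1\ge T_0$, because $(t-1)T_1\ge t$. So we may let $Y_S$ be the complement in $V(S)$ of a $T_0$-element subset of $X_S$, which gives $I(S-Y_S)=Q$. Finally, $|V(S)|\le rt+2(1+t)^r\le3(1+t)^r$.

(b) Take a path $y_1x_1y_2x_2$ and a vertex $y_3$ adjacent to $x_1$ and $x_2$. Let $X_S=\{x_1,x_2\}$ and $Y_S=\{y_3\}$. Then $P$ and $Q$ are as stated, $I(S)-P=2x(1+x)$, and $P-Q=x(1+x)(x-1)$.
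\end{proof}

The next lemma stores the digits. Fix integers $s,D\ge1$, and let $\nu=\nu(s)$ be the least integer with $(1+s)(2/3)^\nu\le\frac18$. Put
$$
A=\nu D,\qquad L=A+D+1,\qquad z=1+sx,\qquad w=1+2sx,\qquad \phi=s^2x^2z^{4L+A-1}w^A .
$$

\begin{lemma}\label{lem:gadget}
There is a graph $\Gamma$ on at most $10sL$ vertices, with $\alpha(\Gamma)=6L+A$ and $I(\Gamma;1)\le(1+s)^{10L}$, that has the following property. For every real polynomial $R$ with $\deg R\le D$ and $\|R\|\le1$, there are vertex sets $X_a,Y_a$ $(0\le a\le A)$ such that
$$
\Bigl\|\sum_{a=0}^A\bigl(I(\Gamma-Y_a)-I(\Gamma-X_a)\bigr)-2^{-D}\phi R\Bigr\|\le8^{-D}\phi(1).
$$
Deleting any one of these sets lowers the independence number. If $s=1$, then $\Gamma$ is bipartite, with all the $X_a$ on one side and all the $Y_a$ on the other.
\end{lemma}

\begin{proof}
We describe the graph first for $s=1$. Let $\Lambda$ have vertices $p_b$ on side $X$ and $q_b,q_b^0,q_b^1$ on side $Y$, for $0\le b<L$. Join $p_b$ to $q_b$, to $q_b^0$, and to all $Y$-vertices with index greater than $b$. For $d\in\{0,1\}^L$, obtain $\Lambda_d$ by keeping, for each $b$, only $q_b^{d_b}$ from the pair $q_b^0,q_b^1$. The matching formed by the edges $p_bq_b$ shows that $\alpha(\Lambda)=3L$ and $\alpha(\Lambda_d)=2L$.

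Up to isomorphism, $\Lambda_d$ is $\Lambda_0$ with the edge $p_bq_b^0$ removed whenever $d_b=1$. So its additional independent sets are those containing a pair $\{p_b,q_b^1\}$. No independent set contains two such pairs. The vertices that can accompany the pair are the $L-1-b$ vertices $p_{b'}$ with $b'>b$ and the $2b$ vertices of side $Y$ with index less than $b$, and these span no edge. Hence
\begin{equation}\label{eq:ladder}
I(\Lambda_d)=I(\Lambda_0)+x^2z^{L-1}\sum_{b=0}^{L-1}d_bz^b .
\end{equation}

Let $\Gamma$ be the disjoint union of $\Lambda$, a copy $\Lambda'$ with its sides exchanged, and $A$ single edges. It has $8L+2A\le10L$ vertices and independence number $6L+A$. Given $a$ and $d$, delete from side $Y$ the vertices of $\Lambda$ outside $\Lambda_d$, all $Y$-vertices of $\Lambda'$, and the $Y$-ends of $A-a$ of the single edges. The remaining graph has independence polynomial
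\begin{equation}\label{eq:deleted}
z^{3L+A-a}\,w^a\,I(\Lambda_d),
\end{equation}
of degree $5L+A<\alpha(\Gamma)$. By symmetry, the same polynomial can be obtained by deleting vertices from side $X$ only.

For general $s$, replace every vertex by an $s$-clique and every edge by a complete join, and delete whole cliques. This replaces $x$ by $sx$ in every independence polynomial. So \eqref{eq:ladder} and \eqref{eq:deleted} remain valid, with $s^2x^2$ in place of $x^2$.

It remains to choose the digits. Since $x=(z-1)/s$, the coefficients of $\rho_A:=2^{-D}R$ \emph{as a polynomial in $z$} lie in $[-1,1]$. Suppose that $\rho_a$ has degree at most $D+A-a$ and $z$-coefficients in $[-\frac32,\frac32]$. Write $\rho_a=u_a+\sigma_a$, where $u_a$ and $\sigma_a$ obey the same degree bound, $u_a$ has $z$-coefficients in $\{-1,0,1\}$, and $\sigma_a$ has $z$-coefficients in $[-\frac12,\frac12]$. As $w=2z-1$, the polynomial $\rho_{a-1}:=w\sigma_a$ again has $z$-coefficients in $[-\frac32,\frac32]$. Continuing down to $a=0$ gives
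$$
w^A\rho_A=\sum_{a=0}^Aw^au_a+\sigma_0 .
$$

The polynomial $z^au_a$ has degree less than $L$, so it equals $\sum_b(d_b-d_b')z^b$ for some $d,d'\in\{0,1\}^L$ depending on $a$. Let $Y_a$ be the deletion from side $Y$ given by $(a,d)$, and $X_a$ the deletion from side $X$ given by $(a,d')$. By \eqref{eq:ladder} and \eqref{eq:deleted},
$$
\sum_a\bigl(I(\Gamma-Y_a)-I(\Gamma-X_a)\bigr)=s^2x^2z^{4L+A-1}\sum_aw^au_a=2^{-D}\phi R-s^2x^2z^{4L+A-1}\sigma_0 .
$$
We have $\|\sigma_0\|\le\frac12\sum_{j\le D+A}(1+s)^j\le(1+s)^{D+A}$. So the last term has norm at most
$$
\phi(1)\,(1+s)^D\Bigl(\frac{1+s}{1+2s}\Bigr)^{A}\le\phi(1)\bigl((1+s)(2/3)^\nu\bigr)^D\le8^{-D}\phi(1),
$$
as required.
\end{proof}

We now connect the two parts. Let $H$ be the disjoint union of $S_N$, $\Gamma$, a single vertex $y^*$, and a padding graph $\Pi$. Let $\cH\subseteq\{0,\ldots,N\}$ be nonempty. For each $h\in\cH$, let $R_h$ be a real polynomial with $\deg R_h\le D$ and $\|R_h\|\le1$, and let $X_{h,a},Y_{h,a}$ be the sets that Lemma~\ref{lem:gadget} gives for it. For each $h\in\cH$ and $0\le a\le A$, add three new vertices, called \emph{switches}:
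\begin{itemize}
\item two whose neighbourhood in $H$ is $Y^h\cup Y_{h,a}\cup\{y^*\}$;
\item one whose neighbourhood in $H$ is $X^h\cup X_{h,a}$.
\end{itemize}
There are $M=3(A+1)|\cH|$ switches. Let $I_0$ and $I_1$ be the generating polynomials of the independent sets containing no switch and exactly one switch, respectively. Put
$$
\psi_h=2x\,\beta_h\,\phi\,I(\Pi),\qquad \Psi=\psi_h(1)\ge 2P(1)^NI(\Pi;1).
$$
The number $\Psi$ does not depend on $h$. An \emph{end term} is a polynomial $I(\Pi)(gP^N+g'Q^N)$ in which $g$ and $g'$ have degree at most $7L+3$ and norm at most $4M(1+s)^{10L}$.

\begin{lemma}\label{lem:switch}
The polynomial $(x-1)I_0$ is an end term, and
$$
(x-1)I_1=2^{-D}(1+x)\sum_{h\in\cH}\psi_hR_h+E+(\text{an end term}),\qquad\text{where }\|E\|\le2|\cH|\,8^{-D}\Psi .
$$
\end{lemma}

\begin{proof}
The first claim follows from $I_0=(1+x)I(S_N)I(\Gamma)I(\Pi)$ and Lemma~\ref{lem:chain}. By the same lemma, the three switches belonging to $(h,a)$ contribute to $(x-1)I_1$ the polynomial
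$$
xI(\Pi)\Bigl[2\bigl((1+x)\beta_h-2Q^N\bigr)I(\Gamma-Y_{h,a})+(1+x)\bigl((1+x)P^N-2\beta_h\bigr)I(\Gamma-X_{h,a})\Bigr].
$$
The summands written with $P^N$ or $Q^N$, added over $h$ and $a$, form an end term. What remains is
$$
2x(1+x)\beta_hI(\Pi)\bigl(I(\Gamma-Y_{h,a})-I(\Gamma-X_{h,a})\bigr).
$$
Sum this over $a$ using Lemma~\ref{lem:gadget}, and then sum over $h$.
\end{proof}

When $s$ and $t$ are large, the coefficients of $\psi_h$ are concentrated near its top degree, and we can nearly divide by it.

\begin{lemma}\label{lem:narrow}
Let $D$ be even. Let $\psi$ be a positive multiple of a power of $x$ times $\prod_i(1+\tau_ix)$, where all $\tau_i\ge4$ and $\lambda:=\sum_i1/\tau_i\le D/100$. If $D/2\le k-\deg\psi\le D$, then there is a real polynomial $R$ of degree at most $D$ with
$$
\|R\|\le e^{0.03D}\qquad\text{and}\qquad\|\psi R-\psi(1)x^k\|\le e^{-D/4}\psi(1).
$$
\end{lemma}

\begin{proof}
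Let $d=\deg\psi$ and $B(y)=\prod_i(1+y/\tau_i)$. Then $\psi=\psi(1)x^dB(1/x)/B(1)$ and $B(1)\le e^\lambda$. Write $1/B(y)=\sum_{j\ge0}c_jy^j$. For $0\le y\le2$,
$$
\sum_j|c_j|y^j\le\prod_i(1-y/\tau_i)^{-1}\le e^{2\lambda y}.
$$
Take $R=B(1)x^{k-d}\sum_{j\le D/2}c_jx^{-j}$. This is a polynomial of degree at most $D$ and norm at most $e^{3\lambda}$. Moreover,
$$
\psi R-\psi(1)x^k=-\psi(1)x^kB(1/x)\sum_{j>D/2}c_jx^{-j}.
$$
Its norm is at most $\psi(1)\,e^{\lambda}\cdot2^{-D/2}e^{4\lambda}\le e^{-D/4}\psi(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
\emph{The lower bound.} As in \cite{BGHW}, we use the theorem of Fisher and Ryan \cite{FR}: if $\alpha(G)=m$, then $\xi_k=\bigl(i_k/\binom mk\bigr)^{1/k}$ is nonincreasing for $1\le k\le m$. Let $a=\lceil\eps m\rceil$ and $b=m-a$, and suppose that $G$ has $n$ vertices and $i_{b-1}<i_b<i_a$. Since $\binom mb\xi_b^b>\binom m{b-1}\xi_b^{b-1}$, we have $\xi_b>b/(a+1)$. Since $\binom ma=\binom mb$, we also have $\xi_a^a>\xi_b^b$. Hence
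$$
\frac nm=\xi_1\ge\xi_a>\Bigl(\frac b{a+1}\Bigr)^{b/a},
$$
and the right-hand side tends to the stated bound.

\emph{Parameters for the upper bound.} Since $\nu(s)=O(\log s)$, we can fix an absolute constant $s\ge4$ with $6(\nu+2)/s\le1/300$. Note that $L\le(\nu+2)D$. Fix $\eta\in(0,1)$, and put
$$
r=\Bigl\lceil\frac{1+\eta}{\eps}\Bigr\rceil,\qquad \delta=\gamma\eta\eps,\qquad t=\Bigl\lceil\frac{300}\delta\Bigr\rceil,\qquad D=2\Bigl\lceil\frac{\delta m}2\Bigr\rceil .
$$
Here $\gamma\in(0,1)$ is an absolute constant, small enough that for all large $m$,
\begin{equation}\label{eq:small}
7L+D+r+4\le\tfrac12\eta\eps m\qquad\text{and}\qquad(1+s)^{10L}4^D\le e^{\eps m/8}.
\end{equation}
Use the cell of Lemma~\ref{lem:cells}(a). Let $N=\lfloor(m-\alpha(\Gamma)-1)/r\rfloor$, and let $\Pi$ be a disjoint union of fewer than $r$ cliques of size $s$, their number chosen so that $\alpha(H)=m$. Then
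\begin{equation}\label{eq:N}
N\le(1-\tfrac12\eta)\eps m\qquad\text{and}\qquad rN\ge(1-\tfrac12\eps)m .
\end{equation}
Let $\cH$ consist of $N$ and the multiples of $\lfloor D/(2r)\rfloor$ in $[0,N]$. For large $m$ we have $|\cH|\le4m/D+2$, so $M=O(m)$.

Form $G$ by adding the switches to $H$ and joining them into a clique. Then $I(G)=I_0+I_1$. Deleting the neighbourhood of a switch lowers $\alpha(H)$, so $\alpha(G)=m$. The number of vertices is at most $(3(1+t)^r+O(1))m$, with an absolute implied constant.

\emph{Choice of the $R_h$.} Let $J$ be the set of integers in $[\eps m,(1-\eps)m]$. Each $\psi_h$ has the form required by Lemma~\ref{lem:narrow}, with
$$
\lambda\le\frac mt+\frac{6L+r}s\le \frac D{100}
$$
for large $m$. Its degree is $N+(r-1)h+d_*$, where $0\le d_*\le6L+r$ and $d_*$ does not depend on $h$. By \eqref{eq:small} and \eqref{eq:N}, as $h$ runs through $\cH$, these degrees increase from at most $\eps m-D$ to more than $(1-\eps)m$, in steps of at most $D/2$. So for each $k\in J$ there is $h(k)\in\cH$ with $D/2\le k-\deg\psi_{h(k)}\le D$. Let $R^{(k)}$ be the polynomial that Lemma~\ref{lem:narrow} gives for $\psi_{h(k)}$ and $k$.

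Given $v\in[-1,1]^J$, define $v'_k$ for $k\in J$ by $v'_k+v'_{k-1}=v_k$, starting from $v'_{\min J-1}=0$. Then $|v'_k|\le m$. Set
$$
R_h=m^{-2}e^{-0.03D}\sum_{k:\,h(k)=h}v'_kR^{(k)},\qquad \kappa=2^{-D}m^{-2}e^{-0.03D}\Psi\ge4^{-D}m^{-2}\Psi .
$$
We have $\|R_h\|\le1$, as required.

\emph{The errors.} The main term in Lemma~\ref{lem:switch} differs in norm by at most $2m^2e^{-D/4}\kappa$ from
$$
\kappa(1+x)\sum_{k\in J}v'_kx^k,
$$
whose coefficient at $k\in J$ is $\kappa v_k$. Also $\|E\|\le2|\cH|m^22^{-D}\kappa$.

In each of the two end terms, the part containing $Q^N$ has degree at most $N+7L+3+r<\eps m$, so it does not affect $J$. For $j\le(1-\eps)m$, the binomial theorem, \eqref{eq:N} and $t\ge8/\eps$ give
$$
[x^j]P^N=\binom{rN}jt^j\le(t+e)^{rN}e^{-(rN-j)}\le P(1)^Ne^{2m/t-\eps m/2}\le P(1)^Ne^{-\eps m/4}.
$$
So, by \eqref{eq:small}, the two end terms together contribute at most
$$
8M(1+s)^{10L}e^{-\eps m/4}\Psi\le8Mm^2e^{-\eps m/8}\kappa
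$$
in absolute value to each coefficient in $J$.

All of these errors are exponentially small multiples of $\kappa$, so \eqref{eq:goal} holds. We conclude that $\limsup_m\mathsf n_\eps(m)/m\le3(1+t)^r+O(1)$. For fixed $\eta$, this is $(1/\eps)^{(1+\eta+o(1))/\eps}$ as $\eps\to0$. Taking $C(\eps)$ to be the infimum of these bounds over $\eta$ completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:2} and Proposition~\ref{prop:3}}\label{sec:bip}

Large cliques are no longer available, so Lemma~\ref{lem:narrow} does not apply. Its replacement works for any bell curve of the relevant type, but on a shorter range. Call a polynomial $\psi$ with $\psi(1)>0$ an \emph{$m$-bell with mean $\mu$} if $\psi/\psi(1)$ is the probability generating function of a sum $Z$ of at most $m$ independent $\{0,1\}$-valued random variables with $\mathbb EZ=\mu$. Hoeffding's inequality \cite{Hoe} states that
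\begin{equation}\label{eq:hoeffding}
\Pr(|Z-\mu|\ge u)\le2e^{-2u^2/m}\qquad(u>0).
\end{equation}

\begin{lemma}\label{lem:wide}
For every $\delta\in(0,1)$ there is $c\in(0,\delta/5]$ such that the following holds for all large $m$. Let $D=\lfloor\delta m\rfloor$, let $\psi$ be an $m$-bell with mean $\mu$, and let $J$ consist of $K=\lceil cm\rceil$ consecutive integers starting at $\lceil\mu+D/2\rceil$. Then for every $v\in[-1,1]^J$ there is a real polynomial $R$ with $\deg R\le D$, $\|R\|\le2^D$, and
$$
[x^k]\,\psi R=\psi(1)v_k\qquad(k\in J).
$$
\end{lemma}

\begin{proof}
Choose $c\le\delta/5$ with $c\log(32e/\delta)\le\delta^2/100$, and assume that $\psi(1)=1$. Let $y\in\mathbb R^J$ satisfy $\sum_k|y_k|=1$, and write
$$
f(x)=\psi(x)\sum_{k\in J}y_kx^{-k}=\sum_jf_jx^{-j}.
$$
The vectors $([x^k]\psi R)_{k\in J}$ with $\deg R\le D$ and $\|R\|\le2^D$ form a compact convex set. Its support function at $y$ is $2^D\max_{0\le j\le D}|f_j|$, while that of the cube $[-1,1]^J$ is $1$. So it suffices to prove, for every such $y$, that
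\begin{equation}\label{eq:dual}
\max_{0\le j\le D}|f_j|\ge2^{-D}.
\end{equation}

We have $f_j=\sum_ky_k\Pr(Z=k-j)$, and $K\le D/4$ for large $m$. If $k\in J$ and $j\notin[0,D]$, then $|k-j-\mu|\ge D/4$. Hence \eqref{eq:hoeffding} gives
\begin{equation}\label{eq:tail}
\sum_{j\notin[0,D]}|f_j|\le2e^{-D^2/(8m)}.
\end{equation}

Next we bound $\|f\|$ from below. Let $\omega=\delta/4$ and $\zeta_j=e^{\mathrm ij\omega/K}$ for $0\le j<K$, so that $|\zeta_j-\zeta_l|\ge|j-l|\omega/(2K)$. The polynomial $p(x)=\sum_ky_kx^{\max J-k}$ has degree less than $K$ and norm $1$. Lagrange interpolation at the points $\zeta_j$ gives
$$
1\le\max_j|p(\zeta_j)|\,\Bigl(\frac{4K}\omega\Bigr)^{K-1}\sum_{l=0}^{K-1}\frac1{l!\,(K-1-l)!}\le\max_j|p(\zeta_j)|\,\Bigl(\frac{8e}\omega\Bigr)^K .
$$
Thus, for large $m$, some $\zeta_j$ has $|p(\zeta_j)|\ge e^{-\delta^2m/64}$. For $0\le q\le1$ we have $|1-q+q\zeta_j|^2\ge1-\omega^2/4$, and so
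$$
|\psi(\zeta_j)|\ge(1-\omega^2/4)^{m/2}\ge e^{-\delta^2m/64}.
$$
Therefore $\|f\|\ge|f(\zeta_j)|\ge e^{-\delta^2m/32}$. Together with \eqref{eq:tail}, this shows for large $m$ that
$$
\max_{0\le j\le D}|f_j|\ge\frac{e^{-\delta^2m/32}}{2(D+1)}\ge2^{-D},
$$
which is \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2}]
Since $\frac5{12}<\theta<\frac23$, we can write
$$
\theta=\tfrac12p+\tfrac5{12}q+\tfrac23(1-p-q)\qquad\text{with }p,q>0\text{ and }p+q<1 .
$$
Let $D=\lfloor\delta m\rfloor$, where $\delta>0$ is small in terms of $p$, $q$ and $\eps$. All constants implied by $O(D)$ below are absolute.

\emph{The graph.} Use the cell of Lemma~\ref{lem:cells}(b), with
$$
h=\lfloor pm/3\rfloor,\qquad N=h+\lfloor qm/3\rfloor,\qquad \cH=\{h\},\qquad s=1.
$$
Then $\nu=7$, $A=7D$, $L=8D+1$ and $M=21D+3$. Let $W=2^\ell$ satisfy $500D\le W<1000D$. Let $\Pi$ consist of disjoint edges, their number chosen so that $\alpha(H)+2W=m$. This number is $(1-p-q)m+O(D)$, which is positive for small $\delta$.

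The graph $H$ is bipartite. Call its sides $X$ and $Y$, in such a way that $X^h,X_{h,a}\subseteq X$ and $Y^h,Y_{h,a},\{y^*\}\subseteq Y$. Each switch has all its neighbours on one side, and we put it on the other side. This time there are no edges between switches.

Finally, add to each side a \emph{pool} of $W$ new vertices, labelled by the elements of $\mathbb F_2^\ell$. Assign distinct nonzero vectors of $\mathbb F_2^\ell$ to the switches. Join the switch with vector $\xi$ to those vertices $u$ in the pool of the opposite side for which $\langle u,\xi\rangle=1$. The resulting graph $G$ is bipartite.

One switch has exactly $W/2$ neighbours in the pools. Two switches together have at least $3W/4$. Since $W/2>M$, an independent set containing a switch has fewer than $m$ vertices. Hence $\alpha(G)=m$. Moreover,
\begin{equation}\label{eq:bip}
I(G)=(1+x)^{2W}I_0+(1+x)^{3W/2}I_1+I_2,
\end{equation}
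where $I_0,I_1$ are as in Lemma~\ref{lem:switch}, and $I_2$ counts the independent sets containing at least two switches. These satisfy $I_2(1)\le2^{M+5W/4}I(H;1)$.

\emph{Choice of $R_h$.} Put $\psi=(1+x)^{1+3W/2}\psi_h$. Up to a positive constant, this is a product of at most $m$ factors of the forms $x$, $1+x$, $1+2x$ and $1+3x$. The polynomials $P$, $Q$ and $1+2x$ have means $\frac32$, $\frac54$ and $\frac23$. So $\psi$ is an $m$-bell with mean $\theta m+O(D)$.

Let $J$ be the set given by Lemma~\ref{lem:wide}. Every $k\in J$ equals $\theta m+O(D)$, so for small $\delta$ the set $J$ lies in both $[1,m]$ and $[(\theta-\eps)m,(\theta+\eps)m]$. Given $v\in[-1,1]^J$, let $R$ be as in that lemma, and put
$$
R_h=2^{-D}R,\qquad\kappa=4^{-D}\psi(1)=4^{-D}\,2^{1+3W/2}\,\Psi .
$$
By Lemma~\ref{lem:switch} and \eqref{eq:bip}, the main term of $(x-1)I(G)$ is $4^{-D}\psi R$. Its coefficient at $k\in J$ is exactly $\kappa v_k$.

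\emph{The errors.} There are three other contributions. First,
$$
\|(1+x)^{3W/2}E\|\le8^{-D}\psi(1)=2^{-D}\kappa .
$$

Second, \eqref{eq:rec} gives $I(S_N;1)=8^N+4N8^{N-1}\le(N+1)8^N$. Thus $I(H;1)\le(N+1)2^{10L}\Psi$, and
$$
\|(x-1)I_2\|\le(N+1)\,2^{M+10L+2D-W/4}\kappa\le(N+1)\,2^{13-22D}\kappa .
$$

Third, the two end terms, multiplied by the powers of $1+x$ in \eqref{eq:bip}, add up to $I(\Pi)(gP^N+g'Q^N)$ with $g,g'$ of degree $O(D)$ and norm $2^{O(D)}$. The polynomials $I(\Pi)P^N$ and $I(\Pi)Q^N$ are $m$-bells whose values at $1$ are at most $\Psi$. Their means are
$$
\Bigl(\theta+\frac q{12}\Bigr)m+O(D)\qquad\text{and}\qquad\Bigl(\theta-\frac p{12}\Bigr)m+O(D).
$$
Only their coefficients at indices $\theta m+O(D)$ affect $J$. For small $\delta$, these indices are at distance at least $c_0m$ from both means, where $c_0=\min(p,q)/24$. By \eqref{eq:hoeffding}, the contribution to each coefficient in $J$ is at most $2^{O(D)}e^{-2c_0^2m}\kappa$ in absolute value. For small $\delta$ this is at most $e^{-c_0^2m}\kappa$.

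So \eqref{eq:goal} holds, and every ordering of $J$ is realized.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:3}]
All the upper bounds are trivial. For the lower bounds, apply Proposition~\ref{prop:2} with $\theta=\frac12$ and $\eps=\frac1{10}$. In (a) and (c) take $m=\lfloor n/2\rfloor$, so that the graphs have at most $n$ vertices.

A zigzag ordering of $J$ gives $\lfloor(|J|-1)/2\rfloor$ peaks, which proves (a). Distinct orderings of $J$ lead to distinct permutations, and $|J|!=m^{\Omega(m)}$, which proves (b). For (c), let $v$ in \eqref{eq:goal} range over a grid of mesh $3e^{-c'm}$ in $[-1,1]^J$. Different grid points give different independence polynomials, and there are at least $(e^{c'm}/2)^{|J|}=2^{\Omega(m^2)}$ of them.
\end{proof}

\section{A Concluding Remark}

We do not know the best lower endpoint for $\theta$ in Proposition~\ref{prop:2}, but it is positive. To see this, let $G$ be bipartite with $\alpha(G)=m$, and let $1\le k\le10^{-6}m$. Consider an independent $k$-set that can be extended by at most $2k+2$ single vertices. It has at most $k/2$ vertices on one side. Once these are fixed, the rest lie among their at most $3k+2$ common non-neighbours on the other side. So the number of such sets is at most
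$$
2\,(4em/k)^{k/2}\,2^{3k+2}\le\tfrac12(m/k)^k\le\tfrac12i_k .
$$
It follows that $(k+1)i_{k+1}\ge\frac12(2k+3)i_k$, so $i_{k+1}>i_k$. Thus the sequence of a bipartite graph rises on an initial segment of linear length and falls on its last third, while a linear stretch in between can be in any order. It would be interesting to determine where disorder can first occur, and to find the best constant in Proposition~\ref{prop:3}(a).

\end{document}
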